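\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\P{\mathsf P}\def\Q{\mathsf Q}
\def\cD{\mathcal D}\def\cM{\mathcal M}\def\cZ{\mathcal Z}\def\cJ{\mathcal J}
\def\eps{\varepsilon}

\begin{document}
\title{Classification of the flows solving the interface SDE on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider the SDE on a star graph with $N\ge3$ rays in which each ray is driven by its own Brownian motion. These Brownian motions are distinct, and may be correlated in any way. We find all the stochastic flows of kernels that solve this equation. If a certain weighted sum of the noises vanishes, there is exactly one solution. Otherwise the solutions are the Wiener solution and a family of sticky flows indexed by the symmetric finite measures on $[0,1]$. For independent noises, this settles the classification problem left open by Hajri and Raimond, on star graphs and on finite metric graphs.

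\section{Introduction}
Walsh's Brownian motion moves on $N$ half-lines joined at a vertex, and picks a half-line at random for each excursion \cite{BPY}. When $N\ge3$ it is not a Walsh Brownian motion in any Brownian filtration \cite{T}, so the natural SDEs that it satisfies have no strong solution. The theory of Le Jan and Raimond \cite{LR1} then raises a precise question: to list all the stochastic flows of kernels that solve such an equation.

In \cite{HR1}, Hajri and Raimond attach jointly Gaussian white noises $W^i$ to the edges $E_i$ of a metric graph and consider the equation
$$K_{s,t}f(x)=f(x)+\sum_i\int_s^tK_{s,u}(1_{E_i}f')(x)\,dW^i_u+\frac12\int_s^tK_{s,u}f''(x)\,du.$$
They show that its solutions are obtained by gluing solutions on star graphs. On a star graph, the solutions are known when all the $W^i$ agree up to sign \cite{LR2,H}. When the $W^i$ are independent, the equation is the \emph{interface SDE} of \cite{HR2}. With two rays it has a single solution \cite{P,LR3,HR2}. With three or more rays, two solutions were found in \cite{HR2}, a coalescing flow and the Wiener solution, and the classification was left open. The two-point motion of the Wiener solution was studied in \cite{HA}. To our knowledge, no third solution has been found.

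We solve this problem, and we do so for arbitrarily correlated noises, provided no two of them are equal. Outside one exceptional case, there is an infinite-dimensional family of new solutions. They come from an exponent $\alpha\in(0,1)$: two particles near the vertex, at distance $\eps$, reach distance $1$ before meeting with probability of order $\eps^\alpha$. Suppose that we split a group of particles by $\eps$, at rate $\eps^{-\alpha}$ per unit of local time at the vertex. The effect on the group is macroscopic. But each particle is displaced by a total of order $\eps^{1-\alpha}$, which disappears from the equation. The larger part of the work is to show that, apart from the Wiener solution, every solution is of this kind.

The parametrization by the moments of a measure on $[0,1]$, and the test functions that detect it, are modelled on the work of Howitt and Warren \cite{HW} on sticky Brownian motions on the line. A sticky two-point motion between a coalescing and a reflecting one was described for the Kraichnan model by Gaw\k{e}dzki and Horvai \cite{GH}. Homogeneous harmonic functions in wedges come from Varadhan and Williams \cite{VW}. They were used in \cite{HR2}, from which we also take the construction of coalescing particles. Identity \eqref{tsi} is a form of a computation of Tsirelson \cite{T}. In our setting particles interact at a single point and the $n$-point motions are degenerate, so the uniqueness proof of \cite{HW} does not apply. We compare an arbitrary solution with the coalescing one, by means of a Liouville theorem.

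The paper is organized in the following way.

Section 2 defines the equation $(E)$ and states the results.

Section 3 translates $(E)$ into a problem on finite systems of particles.

Section 4 studies the coalescing system and proves the Liouville theorem.

In Section 5 we start from a measure $\nu$ and construct a solution. In Section 6 we start from a solution and recover a measure.

Section 7 shows that the measure determines the solution, and identifies the one remaining solution.

Section 8 treats the exceptional case.

\section{Definitions and main results}
\subsection{Star graphs}
Let $G=\{0\}\cup E_1\cup\dots\cup E_N$ be a star graph with $N\ge3$ rays $E_i=\{e_i(r):r>0\}$, and put $e_i(0)=0$. Write $d$ for the distance, $|x|=d(x,0)$, and $c\,e_i(r)=e_i(cr)$. On $G^n$, put $d(x,y)=\sum_kd(x_k,y_k)$ and $|x|=\sum_k|x_k|$. Let $\Sigma\subset G^2$ be the set of pairs that do not lie on a common ray $E_i$. On $\Sigma$ we have $d(x,y)=|x|+|y|$.

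Fix $p_1,\dots,p_N>0$ with sum $1$. Consider the continuous functions $f$ on $G$ such that each $f_i=f\circ e_i$ is $C^2$ on $[0,\infty)$, with $f_i'$ and $f_i''$ bounded. As in \cite{HR2}, put $f'(e_i(r))=f_i'(r)$ for $r>0$ and $f'(0)=\sum_ip_if_i'(0)$, and define $f''$ in the same way. Let $\cD$ be the set of such $f$ with $f'(0)=0$.

Walsh's Brownian motion $X$ is the unique solution of the martingale problem for $\frac12f''$, $f\in\cD$. We have $|X|=|X_0|+M+L$, where $M$ is a Brownian motion and $L$ is the local time at the vertex. For every $f$ as above \cite{FS},
\begin{equation}\label{fs}
df(X_t)=f'(X_t)\,dM_t+\tfrac12f''(X_t)\,dt+f'(0)\,dL_t .
\end{equation}

\subsection{SDE on $G$}
A stochastic flow of kernels (SFK) is a family of random probability kernels $(K_{s,t})_{s\le t}$ with the flow property, stationary independent increments and a Feller property; see \cite[Definition 2.1]{HR1}. We use the following theorem \cite[Theorem 2.1]{LR1} (see also \cite{R}). On a locally compact separable metric space, the formula $\P^{(n)}_t=\EE[K_{0,t}^{\otimes n}]$ is a bijection between laws of SFKs and families of Feller semigroups that are \emph{compatible}, that is, stable under permutation and deletion of coordinates. The Markov process with semigroup $\P^{(n)}$ is the \emph{$n$-point motion}.

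Fix distinct unit vectors $\sigma_1,\dots,\sigma_N$ spanning $\RR^m$. Given a white noise $W$ in $\RR^m$, the ray $E_i$ is driven by $W^i=\sigma_i\cdot W$. Put $\sigma(x)=\sigma_i$ on $E_i$, $\sigma(0)=0$, and
$$\rho_{ij}=\sigma_i\cdot\sigma_j,\qquad\bar\sigma=\sum_ip_i\sigma_i .$$
Every correlation matrix with $\rho_{ij}<1$ for $i\ne j$ arises in this way. The interface SDE is the case where the $\sigma_i$ are orthonormal, and then $\bar\sigma\neq0$.

\begin{definition}
Let $K$ be a SFK on $G$ and $W$ a white noise in $\RR^m$, whose increments are jointly stationary and independent. We say that $K$ solves $(E)$ if for all $s\le t$, $f\in\cD$ and $x\in G$, a.s.
$$K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}(f'\sigma)(x)\cdot dW_u+\frac12\int_s^tK_{s,u}f''(x)\,du .$$
It is a Wiener solution if $K_{s,t}$ is a function of the increments of $W$ on $[s,t]$.
\end{definition}

\subsection{Main results}
Let $\xi_{ij}=\arccos(-\rho_{ij})$, so that $\xi_{ij}=\pi$ if and only if $i=j$. All expressions are extended to $\xi=0$ by continuity.

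\begin{proposition}\label{exp}
If $\bar\sigma\ne0$, there are $\alpha\in(0,1)$ and $a_1,\dots,a_N>0$, with $a_1=1$, such that
\begin{equation}\label{eig}
\sum_ip_i\,\frac{a_i\sin\xi_{ij}-a_j\sin((1-\alpha)\xi_{ij})}{\sin(\alpha\xi_{ij})}=0\qquad\text{for all }j.
\end{equation}
\end{proposition}
For the interface SDE with $p_i=1/N$, one finds $a_i=1$ and $\alpha=\frac4\pi\arctan\frac1{N-1}$. We fix a solution of \eqref{eig} and define $h$ on $G^2$ by
$$h(e_i(x),e_j(y))=a_i\psi_{\xi_{ij}}(x,y)+a_j\psi_{\xi_{ij}}(y,x),\qquad\psi_\xi(x,y)=\frac{\operatorname{Im}\,(y+xe^{\mathrm i\xi})^\alpha}{\sin(\alpha\xi)} .$$
On $E_i\times E_i$ this equals $a_i|x-y|^\alpha$, and $h(0,e_j(y))=a_jy^\alpha$. The function $h$ is symmetric, homogeneous of degree $\alpha$, $\alpha$-H\"older, and comparable to $d^\alpha$. For disjoint nonempty sets of labels $A$ and $B$, put
$$F_{A,B}(x)=\min_{a\in A,\,b\in B}h(x_a,x_b).$$
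Let $\cM$ be the set of finite measures on $[0,1]$ that are invariant under $q\mapsto1-q$.

\begin{theorem}\label{main}
Assume $\bar\sigma\ne0$.

{\bf (i)} For each $\nu\in\cM$, there is a solution $K^\nu$ of $(E)$, unique in law, whose $n$-point motions started from the vertex satisfy, for all $A$ and $B$,
\begin{equation}\label{rates}
\lim_{t\to0}\frac{\EE[F_{A,B}(X_t)]}{\sqrt{2t/\pi}}=\int_0^1q^{|A|-1}(1-q)^{|B|-1}\,\nu(dq).
\end{equation}

{\bf (ii)} Apart from the $K^\nu$, the equation has exactly one solution, the Wiener solution $K^W$.

{\bf (iii)} The only flow of mappings solving $(E)$ is $K^0$. For two particles started from the vertex, $\PP(X_t\ne Y_t)$ is $O(t^{(1-\alpha)/2})$ under $K^\nu$, and equals $1$ for all $t>0$ under $K^W$.
\end{theorem}

\begin{theorem}\label{centred}
Assume $\bar\sigma=0$. Then $(E)$ has exactly one solution. It is a Wiener solution, it is not a flow of mappings, and particles started from distinct points never meet.
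\end{theorem}

Consider now a finite metric graph without loops, with positive transmission parameters and independent noises on the edges. By \cite[Theorem 2.10]{HR2}, which rests on \cite{HR1}, the laws of the solutions correspond one-to-one to the choices of a law of a solution on the star graph of each vertex. A vertex of degree at most two leaves no choice \cite{HR2}. Theorem \ref{main} therefore gives the following.

\begin{corollary}
On such a graph, the laws of the solutions of the interface SDE are in bijection with the families $(\nu_v)$, where $v$ runs over the vertices of degree at least $3$ and $\nu_v\in\cM\cup\{\infty\}$. The value $\infty$ stands for the Wiener solution at $v$.
\end{corollary}

Below, $C$ denotes a constant that may depend on the number of particles and on the other fixed data.

\section{Systems of particles}
\subsection{Coalescing systems}
A \emph{system} consists of an $(\mathcal F_t)$-Brownian motion $W$ in $\RR^m$ and continuous adapted processes $X^1,\dots,X^n$ in $G$ such that
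\begin{equation}\label{sys}
df(X^k_t)=(f'\sigma)(X^k_t)\cdot dW_t+\tfrac12f''(X^k_t)\,dt\qquad(f\in\cD).
\end{equation}
Each $X^k$ is then an $(\mathcal F_t)$-Walsh Brownian motion, with $dM^k=\sigma(X^k)\cdot dW$ and local time $L^k$. Put $\Lambda=\sum_kL^k$. Skorokhod's lemma gives
\begin{equation}\label{sko}
L^k_t-L^k_s\le\sup_{s\le v\le t}(M^k_s-M^k_v),\qquad d(X^k_0,X^k_t)\le3\sup_{s\le t}|M^k_s| .
\end{equation}
For $0<\alpha<1$, cutting $[0,t]$ at the points $t-2^{-j}t$ yields
\begin{equation}\label{sing}
\EE\int_0^t(t-s)^{-\alpha/2}\,dL^k_s\le Ct^{(1-\alpha)/2}.
\end{equation}
Two particles on the same ray keep their distance. Particles can therefore meet or separate only at the vertex. A system is \emph{coalescing} if they never separate.

\begin{lemma}\label{coal}
For each $x\in G^n$ there is a coalescing system started from $x$, and the law of $(X,W)$ is unique.
\end{lemma}
\begin{proof}
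Let $n=1$. For $x\in E_i$, let $O(x)=O_i$ be an isometry from $\RR^{m-1}$ onto $\sigma_i^\perp$. Given a Walsh Brownian motion $X$ and an independent Brownian motion $B$ in $\RR^{m-1}$, the formula $W=\int\sigma(X)dM+\int O(X)dB$ defines a system. Conversely, every system has this form, with $B=\int O(X)^*dW$. Since $\langle B,M\rangle=0$, the process $X$ remains a Walsh Brownian motion after tilting by the exponential martingale of $\int g\cdot dB$, for deterministic $g$. Hence $B$ is independent of $X$.

In general we argue by induction on $n$, and we may assume that the $x_k$ are distinct. Let $S_0$ be the first time a particle is at the vertex. Let $S_{j+1}$ be the first time after $S_j$ at which a particle other than the one at the vertex at time $S_j$ reaches it. We stop if two particles are at the vertex. On $[S_j,S_{j+1}]$, one particle forms a system with $W$ and the others are translated by $W$. This constructs the system, and determines its law, up to $S=\sup S_j$. Each particle is a Walsh Brownian motion on $[0,S)$, so it has a limit at $S$ if $S<\infty$. At that time at least two particles are at the vertex, and we continue with fewer particles.
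\end{proof}

We write $\QQ_x$, $\EE^\QQ_x$ and $\Q_t$ for the law, expectation and semigroup of the coalescing system. By uniqueness it is strong Markov, compatible and invariant under Brownian scaling. From any system $X$ we obtain a coalescing system $\bar X$, by letting particles that meet follow the one with the lowest label. In particular, a system started from distinct points has law $\QQ_x$ until the first meeting.

\subsection{Systems and flows}
\begin{lemma}\label{dict}
If $K$ solves $(E)$, the kernels $\EE[K_{0,t}(x_1)\otimes\dots\otimes K_{0,t}(x_n)\otimes\delta_{w+W_t}]$ form Feller semigroups on $G^n\times\RR^m$ whose Markov processes are systems. Conversely, every compatible family of such semigroups comes from a solution.
\end{lemma}
\begin{proof}
The Feller property follows from that of $K$. It\^o's formula for $K_{0,t}f(x)g(W_t)$, with $g$ smooth, shows that
$$f(X^k_t)g(W_t)-\int_0^t\big(\tfrac12f''g+f'\sigma\cdot\nabla g+\tfrac12f\Delta g\big)(X^k_s,W_s)\,ds$$
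is a martingale. So $X^k$ is a Walsh Brownian motion and $d\langle f(X^k),W\rangle=(f'\sigma)(X^k)dt$. The difference between the two sides of \eqref{sys} is thus a martingale with zero bracket.

Conversely, let the points of $\RR^m$ be translated by $W$. This gives a compatible family on the disjoint union $G\sqcup\RR^m$, hence a SFK there. Its restriction to $\RR^m$ is the translation by a white noise $W$. Call $K$ its restriction to $G$, and let $R$ be the difference between the two sides of $(E)$. Approximation by Riemann sums gives $\EE[R^2]=\EE[R_1R_2]$, where $R_k$ is the corresponding difference in \eqref{sys} for the two-point motion started from $(x,x)$. So $R=0$.
\end{proof}

For a solution $K$, the increment $W^i_t-W^i_s$ is the limit in $L^1$ of $\int|y|K_{s,t}(e_i(r),dy)-r$ as $r\to\infty$. So $W$ is a function of $K$, and the semigroups on $G^n$ determine the law of $(K,W)$.

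Moreover $K^W=\EE[K\,|\,W]$ has a version that is a SFK \cite[Lemma 3.2]{LR1}, and conditioning $(E)$ shows that it is a solution. The measure $K^W_{0,t}(x)$ is the conditional law of $X_t$ given $W$ in the one-particle system, so it does not depend on $K$. Hence $K^W$ is the only Wiener solution, and its law is invariant under Brownian scaling. Comparing second moments, we see that
\begin{equation}\label{wien}
K=K^W\quad\text{as soon as $K$ and $K^W$ have the same two-point semigroup.}
\end{equation}

\subsection{Absorbing sets}
A closed set $\cZ\subset G^n$ is \emph{absorbing} if the coalescing system started in $\cZ$ stays in $\cZ$.

\begin{lemma}\label{abs}
Let $\cZ$ be absorbing and contain a point with distinct coordinates. If $n=2$, then $\cZ=G^2$. If $n=3$, then $\cZ$ contains a point with exactly two coordinates equal to $0$.
\end{lemma}
\begin{proof}
Let $x\in\cZ$ have at most one particle at the vertex. Assign any ray to that particle, and let $i_k$ be the ray of particle $k$. We claim that $\cZ$ contains the point with coordinates $e_{i_k}(|x_k|+\sigma_{i_k}\cdot\zeta)$, for every $\zeta\in\RR^m$ that makes these arguments nonnegative. Indeed, a Walsh Brownian motion started from $0$ enters every ray immediately. So $\cZ$ contains points arbitrarily close to $x$ with all particles on the assigned rays. From these points, the support theorem for $W$ gives the claim when the arguments are positive. The general case follows by closure. We call this operation a \emph{move}.

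Suppose no particle is at the vertex. The vectors $\sigma(x_k)/|x_k|$ are distinct, so a move in a suitable generic direction brings exactly one particle to the vertex. We may thus assume that exactly one particle is there. Since $N\ge3$, each $\sigma_j$ is linearly independent of some $\sigma_i$.

Let $n=2$ and, say, $x\in\{0\}\times E_j$. If we assign a ray $i$ with $\sigma_i\ne\pm\sigma_j$, we reach the whole quadrant $\bar E_i\times\bar E_j$, and in particular the half-axis $\{0\}\times E_j$. From this half-axis we reach $\bar E_i\times\bar E_j$ for every $i\neq j$, and one half of $\bar E_j\times\bar E_j$. Since $N\ge3$, iteration gives all the half-axes, and then $G^2$.

Let $n=3$, with the other two particles at $y$ and $z$, where $|y|\le|z|$. If $\sigma(y)\neq\pm\sigma(z)$, assign the ray of $z$ to the particle at the vertex. Otherwise, assign a ray whose vector is not $\pm\sigma(y)$. Take $\zeta$ orthogonal to the assigned vector, with $\sigma(y)\cdot\zeta=-|y|$. This move brings $y$ to the vertex and keeps $z$ away from it.
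\end{proof}

\section{Estimates for the coalescing system}
\subsection{Two particles}
Let $(X,Y)$ be a system with $X_0\ne Y_0$, and let $T$ be its meeting time. Let $F$ be continuous off the diagonal, and $C^2$ up to the boundary on each quadrant with the diagonal removed. By \eqref{fs}, $X^{(i)}=|X|1_{E_i}(X)$ satisfies $dX^{(i)}=1_{E_i}(X)dW^i+p_i\,dL^X$. While $Y\neq0$, apply It\^o's formula to
$$F(X,Y)=F(0,Y)+\sum_i\big[F(e_i(X^{(i)}),Y)-F(0,Y)\big],$$
and argue symmetrically while $X\neq0$. We find that on $[0,T)$ the finite variation part of $F(X,Y)$ is
\begin{equation}\label{ito}
\tfrac12(\partial_x^2+2\rho_{ij}\partial_x\partial_y+\partial_y^2)F\,dt+\partial_1F(0,Y)\,dL^X+\partial_2F(X,0)\,dL^Y .
\end{equation}
Here $E_i\times E_j$ is the current quadrant, $\partial_1F(0,y)=\sum_ip_i\,\partial_xF(e_i(x),y)|_{x=0}$, and $\partial_2$ is defined symmetrically.

Let $\tilde d$ be the distance on $G$ obtained by stretching each ray $E_i$ by $1/p_i$. Then \eqref{ito} shows that
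\begin{equation}\label{tsi}
\tilde d(X,Y)-(N-2)(L^X+L^Y)\quad\text{is a martingale up to time }T .
\end{equation}

From here to the end of Section 7, we assume $\bar\sigma\ne0$.

\begin{proof}[Proof of Proposition \ref{exp}]
Multiply the $j$-th equation of \eqref{eig} by $p_j$. The resulting matrix is symmetric, with positive off-diagonal entries. Its quadratic form is
$$q_\alpha(a)=-\frac12\sum_{i\ne j}p_ip_j\frac{\sin\xi_{ij}}{\sin(\alpha\xi_{ij})}(a_i-a_j)^2+\sum_{i,j}p_ip_ja_j^2\Big(\cos\xi_{ij}+\sin\xi_{ij}\tan\frac{\alpha\xi_{ij}}2\Big).$$
Let $\kappa(\alpha)$ be the maximum of $q_\alpha$ on $\{\sum p_ia_i^2=1\}$. It is continuous in $\alpha$. As $\alpha\to0$, the coefficients of the first sum tend to infinity, so $\kappa(\alpha)\to\sum p_ip_j\cos\xi_{ij}=-|\bar\sigma|^2<0$. As $\alpha\to1$, $q_\alpha(a)$ tends to $(\sum p_ia_i)^2-2\sum p_i^2a_i^2$, which equals $N(N-2)>0$ at $a_i=1/p_i$. So $\kappa$ vanishes at some $\alpha\in(0,1)$, and the Perron--Frobenius theorem gives a positive null vector.
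\end{proof}

For $0<\xi_{ij}<\pi$, the process $(|Y|+|X|e^{\mathrm i\xi_{ij}})/\sin\xi_{ij}$ is a planar Brownian motion in the quadrant $E_i\times E_j$. So the $dt$ term of \eqref{ito} vanishes for $F=h$. For $\xi_{ij}\in\{0,\pi\}$ it vanishes because $h$ is affine in the direction of motion. Furthermore, $\partial_1h(0,e_j(y))$ is $\alpha y^{\alpha-1}$ times the left side of \eqref{eig}. Hence \emph{$h(X,Y)$ is a martingale under $\QQ$}.

\begin{lemma}\label{tail}
For all $y,z\in G$ and $t>0$, we have $\QQ_{y,z}(T>t)\le C\big(|y|\,t^{-1/2}+h(y,z)\,t^{-\alpha/2}\big)$.
\end{lemma}
\begin{proof}
Write $h_0=h(y,z)$. The maximal inequality gives $\QQ(\sup d(X,Y)\ge R)\le Ch_0R^{-\alpha}$. Let $S$ be a bounded stopping time, at most $T$, before which $d(X,Y)\le R$. By \eqref{tsi},
$$\EE L^X_S\le C\,\EE\,d(X_S,Y_S)\le CR^{1-\alpha}h_0 .$$
Since $|X|-L^X$ is a martingale, it follows that $\QQ(\sup_{s\le T}|X_s|\ge R)\le|y|/R+Ch_0R^{-\alpha}$.

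Choose $\eta>0$ such that a reflected Brownian motion stays below $\eta$ during $3$ units of time with probability at most $1/4$. Then
$$\QQ(T>4t)\le\QQ\big(\sup\nolimits_{s\le T}|X_s|\ge\eta\sqrt t\big)+\tfrac14\,\QQ(T>t).$$
Iterating along $t/4,t/16,\dots$ gives the result.
\end{proof}

Put $b=h(y,z)$ if $(y,z)\in\Sigma$, and $b=(|y|+|z|)^\alpha$ otherwise. Consider a coalescing system that contains particles started from $y$ and $z$, with meeting time $T$. Lemma \ref{tail} and the Burkholder--Davis--Gundy inequality give, for every particle $k$,
\begin{equation}\label{key}
\QQ(T>t)\le Cb\,t^{-\alpha/2},\qquad\EE L^k_{T\wedge t}\le\EE\sup_{s\le T\wedge t}|M^k_s|\le Cb\,t^{(1-\alpha)/2}.
\end{equation}
We use this with the following \emph{basic coupling}. Suppose two configurations differ only in that some particles are at $y$ in the first and at $z$ in the second. We run both inside a single coalescing system. They then agree from time $T$ on.

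\subsection{A Liouville theorem}
\begin{lemma}\label{liou}
Let $V$ be an $\alpha$-H\"older function on $G^n$ that vanishes whenever two coordinates are equal, and such that $\Q_tV=V$ for all $t$. If $n=2$, then $V$ is a multiple of $h$. If $n=3$, then $V=0$.
\end{lemma}
\begin{proof}
Put $H(x)=\sum_{k<l}h(x_k,x_l)$. Then $|V|\le CH$, and $V(X)$ and $H(X)$ are continuous martingales. If all particles lie on one ray, optional stopping shows that $V$ and $H$ do not change when we translate the particles until one reaches the vertex. We may therefore restrict attention to the configurations that do not lie on one ray. Those with $H=R$ form a compact set $\Sigma_R$. By the Arzel\`a--Ascoli theorem, the functions $r^{-\alpha}V(r\,\cdot)$ form a relatively compact family, and every limit satisfies the hypotheses of the lemma.

Let $c=\sup V/H$ and choose $R_j$ with $\max_{\Sigma_{R_j}}V/H\to c$. Rescale $\Sigma_{R_j}$ to $\Sigma_1$ and pass to a subsequence. We obtain a limit $V'\le cH$ with equality at a point of $\Sigma_1$. The set $\cZ=\{V'=cH\}$ is absorbing, since $(cH-V')(X)$ is a nonnegative martingale.

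Let $n=3$ and suppose $c>0$. Then the point of equality has distinct coordinates. By Lemma \ref{abs}, $\cZ$ contains a point at which $V'=0<cH$, which is absurd. So $V\le0$, and likewise $-V\le0$.

Let $n=2$. By optional stopping, the value of $V/h$ at a point where $0<h<R$ is an average of its values on $\Sigma_R$. So $\max_{\Sigma_R}V/h$ is nondecreasing in $R$, and we may take $R_j\to\infty$. Lemma \ref{abs} gives $V'=ch$, so $\min_{\Sigma_{R_j}}V/h\to c$. By the same averaging property, $V\ge ch$ everywhere.
\end{proof}

\subsection{Two consequences}
The first consequence will show that a group of particles never splits into three. Let $T^*$ be the first time two particles meet.

\begin{lemma}\label{triple}
There is a bounded continuous function $\omega$ with $\omega(0)=0$ such that, for $x\in G^3$ with $(x_1,x_2)\in\Sigma$,
$$\QQ_x(T^*>t)\le h(x_1,x_2)\,t^{-\alpha/2}\,\omega(|x|/\sqrt t).$$
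\end{lemma}
\begin{proof}
Let $F(x)=\EE^\QQ_x[1-e^{-T^*}]=\int_0^\infty e^{-t}\,\QQ_x(T^*>t)\,dt$. Then $|\Q_sF-F|\le2s$. The basic coupling and Lemma \ref{tail} give $|F(x)-F(x')|\le C(|x|+|x'|+d(x,x')^\alpha)$. So the functions $r^{-\alpha}F(r\,\cdot)$ have locally uniform subsequential limits as $r\to0$, and each limit satisfies the hypotheses of Lemma \ref{liou}. Hence $F(x)=o(|x|^\alpha)$ as $x\to0$. For every $\eta>0$ we thus have $\QQ_y(T^*>1/2)\le\eta|y|^\alpha+C_\eta|y|$ on $G^3$.

Let $s=|x|^2\le1/2$, let $T$ be the meeting time of particles $1$ and $2$, and put $h_0=h(x_1,x_2)$. By \eqref{sko} and \eqref{key},
$$\EE[|X_s|;T>s]\le Ch_0|x|^{1-\alpha},\qquad\EE[|X_s|^\alpha;T>s]\le Ch_0 .$$
The second bound uses $|y|^\alpha\le|x|^\alpha+|x|^{\alpha-1}|y|$. The Markov property at time $s$ gives $\QQ_x(T^*>1)\le h_0(C\eta+CC_\eta|x|^{1-\alpha})$. So $\QQ_x(T^*>1)/h_0\to0$ as $x\to0$. This ratio is bounded by \eqref{key}, and scaling concludes the proof.
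\end{proof}

The second consequence describes the effect of a small split. Fix $\lambda>0$ and bounded Lipschitz functions $f,\phi_1,\dots,\phi_n$ on $G^n$. Put
\begin{equation}\label{pot}
\Phi_t=\int_0^te^{-\lambda s}\Big(f(X_s)\,ds+\sum_k\phi_k(X_s)\,dL^k_s\Big),\qquad u(x)=\EE^\QQ_x[\Phi_\infty].
\end{equation}
Let $A$ and $B$ be disjoint nonempty sets of labels. Write $u(y,z,x')$ for the value of $u$ when the particles of $A$ are at $y$, those of $B$ are at $z$, and the others are at $x'$. The coordinates of $x'$ are required to be nonzero. Put $v_{A,B}(y,z,x')=u(y,z,x')-u(y,y,x')$.

\begin{lemma}\label{blow}
The function $u$ is bounded and $\alpha$-H\"older. Every sequence $r\to0$ has a subsequence along which, for all $A$ and $B$,
$$r^{-\alpha}v_{A,B}(ry,rz,x')\longrightarrow D_{A,B}(x')\,h(y,z)\qquad\text{locally uniformly in }(y,z,x').$$
The functions $D_{A,B}$ are bounded and continuous. If $f=0$, then $|D_{A,B}|\le C\lambda^{(\alpha-1)/2}\max_k\|\phi_k\|_\infty$, with $C$ independent of $\lambda$ and of the $\phi_k$.
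\end{lemma}
\begin{proof}
Boundedness follows from \eqref{sko}. If some particles are moved from $y$ to $z$, with $(y,z)\in\Sigma$, the basic coupling and \eqref{key} show that $u$ changes by at most
\begin{equation}\label{bd}
Ch(y,z)\big(\lambda^{\alpha/2-1}\|f\|_\infty+\lambda^{(\alpha-1)/2}\max_k\|\phi_k\|_\infty\big).
\end{equation}
If $y$ and $z$ lie on the same ray, the two particles keep their distance and gain no local time until the pair enters $\Sigma$. This adds at most $C\min(1,d(y,z))$. So $u$ is $\alpha$-H\"older.

Write $v=v_{A,B}$. We claim that, for $x'$ and $x''$ in a small neighbourhood of a given point,
\begin{equation}\label{mixed}
|v(y,z,x')-v(y,z,x'')|\le C(|y|+|z|)^\alpha\,d(x',x'')^\alpha .
\end{equation}
Run the coalescing system $(Y,Z,X',X'')$, and let $T$ be the meeting time of $Y$ and $Z$. Let $S=1\wedge\inf\{t:|W_t|\ge\eta\}$, with $\eta$ so small that no particle of $X'$ or $X''$ reaches the vertex before $S$. Until $S\wedge T$, the distance $d(X',X'')$ is constant. So the four functionals $\Phi$ involved contribute at most $Cd(x',x'')(S\wedge T+L^Y_{S\wedge T}+L^Z_{S\wedge T})$. The remaining contribution vanishes if $T\le S$, and is at most $Cd(x',x'')^\alpha$ otherwise. Finally, $\QQ(T>S)\le\QQ(T>1)+C\,\EE[T\wedge1]$. Now \eqref{key} gives \eqref{mixed}.

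By the H\"older property and \eqref{mixed}, the functions $r^{-\alpha}v(ry,rz,x')$ are locally equicontinuous, and they vanish for $y=z$. Let $V$ be a subsequential limit. The Markov property at time $s=r^2t$, together with \eqref{sko} and \eqref{mixed}, gives
$$v(ry,rz,x')=\EE[v(Y_s,Z_s,X'_s)]+O(r)=\EE[v(Y_s,Z_s,x')]+O(r+r^{2\alpha}),$$
where $(Y,Z)$ starts from $(ry,rz)$. The error is $o(r^\alpha)$, so $V(\cdot,\cdot,x')$ is invariant under $\Q_t$. By Lemma \ref{liou} it is a multiple of $h$. The bounds on $D_{A,B}$ follow from \eqref{bd}.
\end{proof}

\section{Construction of a solution out of a measure}\label{cons}
Let $\nu\in\cM$ and $\theta(k,l)=\int q^{k-1}(1-q)^{l-1}\nu(dq)$. Then
\begin{equation}\label{theta}
\theta(k,l)=\theta(l,k)=\theta(k+1,l)+\theta(k,l+1).
\end{equation}

\subsection{Systems with small jumps}
For $x\in G^n$, let $I=I(x)$ be the set of particles at the vertex. For $B\subset I$, let $x^B$ be the configuration obtained by moving the particles of $B$ to $e_1(\eps)$. Note that $h(0,e_1(\eps))=\eps^\alpha$.

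The \emph{$\eps$-system} evolves as a coalescing system between its jumps. For each nonempty $B\subset I(x)$, it jumps from $x$ to $x^B$ at rate $\eps^{-\alpha}\theta(|B|,|I|-|B|+1)$ per unit of the local time $d\Lambda/|I|$ of the group at the vertex. This description determines the law, in any filtration. Indeed, if $S$ is the first jump time and $\beta$ the total integrated rate, the process is a coalescing system under the density $1_{\{t<S\}}e^{\beta_t}$. By \eqref{theta}, the rates are preserved when a particle is deleted. So the $\eps$-systems are compatible.

Each $|X^k|$ stays within $\eps$ of the Skorokhod reflection of $|X^k_0|+M^k$. The bounds \eqref{sko} and \eqref{sing} still hold, with an additional $\eps$ in the bound on the displacement. The jumps of $X^k$ before time $t$ have expected total size $O(\eps^{1-\alpha}\sqrt t)$.

Let $\Psi_t=F(X_t)+\int_0^t\phi(X_s)dL^1_s$, where $F$ is Borel with at most linear growth and $\phi$ is bounded and Borel. Put $g_t(x)=\EE^\QQ_x[\Psi_t]$. Between jumps, $g_{t-s}(X_s)+\int_0^s\phi\,dL^1$ is a martingale. Compensating the jumps gives
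\begin{equation}\label{duh}
\EE^\eps_x[\Psi_t]=g_t(x)+\EE^\eps_x\int_0^t\cJ g_{t-s}(X_s)\,d\Lambda_s,
\end{equation}
where
$$\cJ g(x)=\frac1{|I|\,\eps^\alpha}\sum_{\emptyset\ne B\subset I}\theta(|B|,|I|-|B|+1)\big(g(x^B)-g(x)\big).$$
We bound $\cJ g_t$ by the basic coupling, in three cases. All constants are independent of $\eps$.

\emph{(a)} If $\phi=0$ and $F$ is bounded, \eqref{key} gives $|\cJ g_t|\le C\|F\|_\infty t^{-\alpha/2}$. By \eqref{sing},
\begin{equation}\label{tv}
|\EE^\eps_xF(X_t)-\Q_tF(x)|\le C\|F\|_\infty\,t^{(1-\alpha)/2}.
\end{equation}

\emph{(b)} If $F=0$ and $\phi=1_{\{x_1\ne x_2\}}$, then $g_t(0)=0$ and $|\cJ g_t|\le Ct^{(1-\alpha)/2}$. So
\begin{equation}\label{off}
\EE^\eps_0\int_0^t1_{\{X^1_s\ne X^2_s\}}\,dL^1_s\le Ct^{1-\alpha/2}.
\end{equation}

\emph{(c)} Let $\phi=0$ and $F=F_{A,B}$, with $A\cup B=\{1,\dots,n\}$. Since $F$ is $\alpha$-H\"older and $h$ is a martingale, $|\cJ g_t|\le C$. On configurations with at most two distinct coordinates, $g_t=F$. Hence, by \eqref{theta},
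$$n\,\cJ g_t(0)=\theta(|B|,|A|+1)+\theta(|A|,|B|+1)=\theta(|A|,|B|).$$
By \eqref{off}, the configurations other than $0$ contribute $O(t^{1-\alpha/2})$ to \eqref{duh}. Also, $\EE^\eps_0L^k_t\to\sqrt{2t/\pi}$ as $\eps\to0$. Therefore
\begin{equation}\label{ident}
\limsup_{\eps\to0}\big|\EE^\eps_0F_{A,B}(X_t)-\theta(|A|,|B|)\sqrt{2t/\pi}\big|\le Ct^{1-\alpha/2}.
\end{equation}

\subsection{Passage to the limit}
\begin{proposition}\label{exist}
There is a solution $K^\nu$ of $(E)$ that satisfies \eqref{rates}, and for which $\PP_0(X_t\ne Y_t)\le Ct^{(1-\alpha)/2}$. For $\nu=0$ it is a flow of mappings.
\end{proposition}
\begin{proof}
Let $\P^\eps_t$ be the semigroup of the $\eps$-system on $G^n\times\RR^m$, and let $f$ be Lipschitz with compact support. Suppose that one coordinate of the starting point is changed from $y$ to $z$, with $d(y,z)=\eta\le1$. Run the $\eps$-system with both particles $Y$ and $Z$. After their meeting time $T$ they are exchangeable. So $\P^\eps_tf$ changes by at most $C\,\EE[1\wedge\sup_{s<T}d(Y_s,Z_s)]$.

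The two particles keep their distance until the pair enters $\Sigma$. By \eqref{tv} and \eqref{key}, they then meet within a time $s$, except with probability $C(\eta^\alpha s^{-\alpha/2}+s^{(1-\alpha)/2})$. During that time their expected displacement is at most $C(\sqrt s+\eps)$. Taking $s=\eta^{2\alpha}$, we see that $\P^\eps_tf$ changes by at most $C(\eta^{\alpha(1-\alpha)}+\eps)$.

Moreover $\|\P^\eps_sf-f\|_\infty\le C(\sqrt s+\eps)$, and $\P^\eps_tf$ is small at infinity, uniformly in $\eps$ and in bounded $t$. Along a subsequence, therefore, $\P^\eps_tf$ converges uniformly for all $n$, $t$ and $f\in C_0$. The limits form a compatible family of Feller semigroups.

By \eqref{sko}, the $\eps$-systems are tight, with continuous limits. So they converge in law to the Markov processes of these semigroups. In the limit, $W$ is a Brownian motion in the joint filtration, and each $|X^k|$ is a reflected Brownian motion, which spends no time at $0$. For $f\in\cD$, equation \eqref{sys} holds for the $\eps$-system up to the jumps of $f(X^k)$, whose expected total size tends to $0$. The functions $f'\sigma$ and $f''$ are bounded, and continuous off the vertex. So the integrals in \eqref{sys} are approximated in $L^2$ by Riemann sums, uniformly as $\eps\to0$, and \eqref{sys} passes to the limit.

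Lemma \ref{dict} now provides a solution. It satisfies \eqref{rates} by \eqref{ident}. The bound on $\PP_0(X_t\ne Y_t)$ follows from \eqref{tv}, since the diagonal is closed. If $\nu=0$ there are no jumps, and the limit is the coalescing system.
\end{proof}

\section{Construction of a measure out of a solution}
Let $K$ be any solution of $(E)$.

\subsection{The two-point motion}
Let $(X,Y)$ be a pair of particles in an $n$-point motion, and put $H=h(X,Y)$. The process $H$ is a martingale on the intervals where it is positive. So $(H-\eta)^+$ is a submartingale for each $\eta>0$, and so is $H$. Write
$$H=H_0+M^H+\Gamma,$$
with $M^H$ a martingale and $\Gamma$ continuous and nondecreasing. The process $\Gamma$ is constant while $H>0$ and while $X=Y\ne0$. It therefore grows only when $X=Y=0$.

Suppose $H_0=0$. Let $S^\eta_1<S^\eta_2<\cdots$ be the successive times at which $H$ reaches $\eta$ after a visit to $0$, and let $U^\eta_t$ be their number in $[0,t]$. At these times $(X,Y)\in\Sigma$, because $H$ is locally constant off $\Sigma$. Let $J$ be the union of the intervals that go from a return to $0$ to the next $S^\eta_j$. Then
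$$0\le\Gamma_t+\int_0^t1_J\,dM^H-\eta U^\eta_t\le\eta .$$
Since $H\le\eta$ on $J$ and $\int1_{\{H=0\}}d\langle M^H\rangle=0$, we obtain
\begin{equation}\label{up}
\EE\sup_{s\le t}|\eta U^\eta_s-\Gamma_s|\to0\quad\text{as }\eta\to0,\qquad\eta\,\EE U^\eta_t\le\EE\Gamma_t .
\end{equation}

The process $\chi=1_{\{X=Y\}}$ is constant on each excursion interval of $X$. Apply Tanaka's formula to $(|X|-\eta)^+$ on these intervals and let $\eta\to0$. This gives
\begin{equation}\label{bal}
d(|X|\chi)=\chi\,dM^X+d\ell,\qquad d(|X|(1-\chi))=(1-\chi)\,dM^X+d(L^X-\ell),
\end{equation}
where $\ell$ and $L^X-\ell$ are continuous and nondecreasing. Like $\Gamma$, the process $\ell$ grows only when $X=Y=0$.

We call $K$ \emph{sticky} if $\PP_0(X_t=Y_t)>0$ for some $t>0$. The solutions $K^\nu$ are sticky, by Proposition \ref{exist}.

\begin{lemma}\label{prop}
If $K$ is sticky, then $\Gamma=\theta\ell$ for a constant $\theta<\infty$. In particular, $d\Gamma\le\theta\,dL^X$.
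\end{lemma}
\begin{proof}
Let $\mathsf U$ be the $1$-resolvent of the two-point motion, let $g(x,y)=|x|1_{\{x=y\}}$, and let $T_0$ be the hitting time of $(0,0)$. Both $h(X,Y)$ and $g(X,Y)$ are martingales up to $T_0$. By the strong Markov property,
$$\mathsf Uh-h=\EE_\cdot[e^{-T_0}]\,\mathsf Uh(0),\qquad\mathsf Ug-g=\EE_\cdot[e^{-T_0}]\,\mathsf Ug(0).$$
Stickiness and \eqref{bal} give $\mathsf Ug(0)>0$. With $\theta=\mathsf Uh(0)/\mathsf Ug(0)$, the function $F=h-\theta g$ satisfies $\mathsf UF=F$. So $F(X,Y)$ is a martingale, and its finite variation part $\Gamma-\theta\ell$ vanishes.
\end{proof}

\subsection{Splitting rates}
Put $\delta_t=t^{(1-\alpha)/2}$.

\begin{lemma}\label{small}
Let $K$ be sticky, and start all particles from the vertex. As $t\to0$:
\begin{enumerate}
\item $\PP(X^1_t\ne X^2_t)=O(\delta_t)$ and $\EE[|X^1_t|^2;X^1_t\ne X^2_t]=O(t\delta_t)$;
\item $\EE\int_0^t1_{\{X^1_s\ne X^2_s\}}dL^1_s=O(\sqrt t\,\delta_t)$;
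\item $\EE[h(X^1_t,X^2_t);\ X_t\text{ has at least three distinct coordinates}]=o(\sqrt t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n\in\{2,3\}$. Put $\Theta(t,x)=Ct^{-\alpha/2}$ if $n=2$, and $\Theta(t,x)=t^{-\alpha/2}\omega(|x|/\sqrt t)$ if $n=3$. We first show that
\begin{equation}\label{last}
\PP(X_t\text{ has distinct coordinates})\le\sum_{k<l}\EE\int_0^t\Theta(t-s,X_s)\,d\Gamma^{kl}_s,
\end{equation}
where $\Gamma^{kl}$ belongs to the pair $(k,l)$. Suppose that $h(X^k_t,X^l_t)>b>\eta$ for all pairs. Consider the last of the times $S^\eta_j\le t$, taken over all pairs. No meeting occurs between that time and $t$. At a given time $S=S^\eta_j$, the conditional probability that no meeting occurs in $[S,t]$ and that the pair ends above $b$ is at most $\eta\min(1/b,\Theta(t-S,X_S))$. This follows from the martingale property of $h$, from \eqref{key} and from Lemma \ref{triple}. The weight $\min(1/b,\Theta(t-s,x))$ is bounded, and continuous for $s<t$. Sum over $j$ and over the pairs, let $\eta\to0$ using \eqref{up}, and then let $b\to0$. This proves \eqref{last}.

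For $n=2$, Lemma \ref{prop} and \eqref{sing} give the first part of (1). Let $R=|X^1|(1-\chi)$. By \eqref{bal}, $\EE R_t^2=\int_0^t\PP(X^1_s\ne X^2_s)ds$, which gives the second part. The expectation in (2) is at most $\EE[L^1_t-\ell_t]=\EE R_t$, so (2) follows from (1) and the Cauchy--Schwarz inequality.

Let $n=3$. The measure $d\Gamma^{12}$ is carried by $\{X^1=X^2=0\}$, and $\omega(0)=0$. So the corresponding term of \eqref{last} is at most
$$C\,\EE\int_0^t(t-s)^{-\alpha/2}1_{\{X^3_s\ne X^1_s\}}\,dL^1_s\le C(\eta t)^{-\alpha/2}\sqrt t\,\delta_t+C(\eta t)^{(1-\alpha)/2}.$$
Here we have cut the integral at $t-\eta t$ and used (2) and \eqref{sing}. As $\eta$ is arbitrary, this term is $o(\delta_t)$, and so are the other two. For any $n$, the event in (3) thus has probability $o(\delta_t)$. By (1) and H\"older's inequality, $\EE[h(X^1_t,X^2_t)^2]=O(t^\alpha\delta_t)$. Since $t^{\alpha/2}\delta_t=\sqrt t$, the Cauchy--Schwarz inequality gives (3).
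\end{proof}

\begin{proposition}\label{meas}
If $K$ is sticky, there are $\nu\in\cM$ and a sequence $t_j\to0$ along which \eqref{rates} holds for all $A$ and $B$.
\end{proposition}
\begin{proof}
By Lemma \ref{prop}, $\EE_0F_{A,B}(X_t)\le\theta\sqrt{2t/\pi}$. So the left side of \eqref{rates} has a limit $\theta(|A|,|B|)\ge0$ along some sequence, for all $A$ and $B$. It is symmetric in its arguments. For a new label $c$, we have $F_{A,B}=F_{A\cup\{c\},B}+F_{A,B\cup\{c\}}$ on configurations with at most two distinct coordinates. By Lemma \ref{small}(3), the relations \eqref{theta} follow. Hausdorff's moment theorem provides $\nu$.
\end{proof}

\section{Uniqueness: Proof of Theorem \ref{main}}
\subsection{Sticky solutions}
Let $K$ be sticky, with $\nu$, $\theta(k,l)$ and $(t_j)$ as in Proposition \ref{meas}. Let $\Phi$ and $u$ be as in \eqref{pot}. Pass to a subsequence such that Lemma \ref{blow} applies to $r_j=\sqrt{t_j}$. If $I=I(x)$ is not empty, let $x'$ denote the coordinates of $x$ outside $I$, and put
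$$\mathsf Du(x)=\frac1{|I|}\sum_{A,B}\theta(|A|,|B|)\,D_{A,B}(x').$$
The sum runs over the partitions of $I$ into two nonempty sets with $\min I\in A$. Put $\mathsf Du(x)=0$ if $I$ is empty. The function $\mathsf Du$ is bounded and Borel. It depends on $K$ only through $\nu$ and the sequence $(t_j)$.

\begin{proposition}\label{pert}
The $n$-point motion of $K$ satisfies
\begin{equation}\label{form}
\EE_x[\Phi_\infty]=u(x)+\EE_x\int_0^\infty e^{-\lambda s}\,\mathsf Du(X_s)\,d\Lambda_s .
\end{equation}
\end{proposition}
\begin{proof}
Put
$$R_t=e^{-\lambda t}u(X_t)-u(X_0)+\Phi_t-\int_0^te^{-\lambda s}\,\mathsf Du(X_s)\,d\Lambda_s .$$
This process is continuous on $[0,\infty]$ and dominated by an integrable variable. We must show that $\EE_xR_\infty=0$.

\emph{Step 1. If $I=I(x)\ne\emptyset$, then $\EE_xR_t=o(\sqrt t)$ along $(t_j)$.}
We may work on the event $\{\sup_{s\le t}|W_s|\le t^{1/4}\}$, whose complement has probability smaller than any power of $t$. On this event, for small $t$, the particles outside $I$ stay away from the vertex. Their positions $X'$ are close to $x'$, and are the same in $X$ and in the coalescing system $\bar X$. In $\bar X$, all particles of $I$ follow the particle $\min I$.

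For both systems, $\EE\Phi_t=\sum_{k\in I}\phi_k(x)\sqrt{2t/\pi}+O(t)$. The Markov property of $\bar X$ thus gives
$$\EE[e^{-\lambda t}u(X_t)+\Phi_t]-u(x)=e^{-\lambda t}\,\EE[u(X_t)-u(\bar X_t)]+O(t).$$
The difference $u(X_t)-u(\bar X_t)$ vanishes if the particles of $I$ form one group at time $t$. The event that they form three or more groups contributes $o(\sqrt t)$, by Lemma \ref{small}(3) and the H\"older property of $u$.

On the event $\mathcal E_{A,B}$ that they form two groups $A\ni\min I$ and $B$, at positions $Y$ and $Z$, the difference equals $v_{A,B}(Y,Z,X'_t)$. Fix $b>1$. If $|Y|+|Z|\le b\sqrt t$, Lemma \ref{blow} shows that this is $D_{A,B}(x')h(Y,Z)+o(t^{\alpha/2})$, uniformly. Otherwise both $v_{A,B}$ and $D_{A,B}h$ are at most $C(b\sqrt t)^{\alpha-2}(|Y|+|Z|)^2$ in absolute value. By Lemma \ref{small}(1), replacing $v_{A,B}$ by $D_{A,B}(x')h$ costs at most $o(\sqrt t)+Cb^{\alpha-2}\sqrt t$ in expectation, and $b$ is arbitrary. By Lemma \ref{small}(3),
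$$\EE[h(Y,Z);\mathcal E_{A,B}]=\EE F_{A,B}(X_t)+o(\sqrt t)=\theta(|A|,|B|)\sqrt{2t/\pi}+o(\sqrt t).$$
Altogether, $\EE[u(X_t)-u(\bar X_t)]=|I|\,\mathsf Du(x)\sqrt{2t/\pi}+o(\sqrt t)$.

By Lemma \ref{small}(2), we have $I(X_s)=I$ on $[0,t]$, outside a set of times whose expected $d\Lambda$-measure is $o(\sqrt t)$. Since the $D_{A,B}$ are continuous, the integral in $R_t$ also has expectation $|I|\,\mathsf Du(x)\sqrt{2t/\pi}+o(\sqrt t)$. This completes Step 1.

\emph{Step 2.} Fix $\eta>0$ and a sign, and put $R'_t=\pm R_t-\eta\int_0^te^{-\lambda s}d\Lambda_s$. For each $x$ there is a stopping time $S_x>0$ with $\EE_xR'_{S_x}\le0$, and it can be chosen measurably in $x$. If $I(x)\ne\emptyset$, take the first $t_j$ with this property, which exists by Step 1. If $I(x)=\emptyset$, take the first time a particle reaches the vertex. Until then $X=\bar X$ and $\Lambda=0$.

Fix $x$, and let $\mathcal S$ be the set of stopping times $S\le\infty$ with $\EE_xR'_S\le0$. It contains $0$ and is closed under increasing limits. Choose an increasing sequence $(S_i)$ in $\mathcal S$ such that $\EE e^{-S_{i+1}}$ is within $1/i$ of the infimum of $\EE e^{-S}$ over $S\in\mathcal S$, $S\ge S_i$. Its limit $S$ is a maximal element of $\mathcal S$. If $\PP(S<\infty)>0$, we can extend $S$ by the shifted time $S_{X_S}$. By the strong Markov property the extension lies in $\mathcal S$, which contradicts maximality. So $\EE_xR'_\infty\le0$. Letting $\eta\to0$, with both signs, gives $\EE_xR_\infty=0$.
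\end{proof}

\begin{corollary}\label{uniq}
$K$ has the same law as $K^\nu$.
\end{corollary}
\begin{proof}
The solution $K^\nu$ is sticky and satisfies \eqref{rates} along every sequence. So \eqref{form} holds for $K$ and for $K^\nu$ with the same function $\mathsf Du$. Fix $x$. Let $\mu_k$ be the difference, between the two solutions, of the finite measures $\EE_x\int_0^\infty e^{-\lambda s}1_{\{X_s\in\cdot\}}dL^k_s$.

Take $f=0$ and $\|\phi_k\|_\infty\le1$. By Lemma \ref{blow}, $\|\mathsf Du\|_\infty\le1/2$ once $\lambda$ is larger than a constant that depends only on $n$, $\nu$ and the equation. Then \eqref{form} gives
$$\sum_k\mu_k(\phi_k)=\sum_k\mu_k(\mathsf Du)\le\frac12\sum_k\|\mu_k\|_{TV}.$$
Taking the supremum over Lipschitz $\phi_k$ shows that $\mu_k=0$ for all $k$. Now \eqref{form} with $\phi_k=0$ shows that the two $n$-point motions have the same resolvent for large $\lambda$. They therefore have the same semigroup.
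\end{proof}

\subsection{The remaining solution}
\begin{lemma}\label{nonst}
Any two solutions that are not sticky have the same two-point semigroup.
\end{lemma}
\begin{proof}
Let $f$ be bounded and Lipschitz on $G^2$ and vanish on the diagonal. Let $u$ be given by \eqref{pot} with $\phi_k=0$, so that $u=v_{\{1\},\{2\}}$. By Lemma \ref{blow}, there are a sequence $\eta\to0$ and a constant $D$ such that $u=(D+o(1))\eta$ uniformly on $\Sigma\cap\{h=\eta\}$.

Start the two-point motion of any solution from $(0,0)$. From each $S^\eta_j$ to the next zero of $H$, it follows $\QQ$. At all other times, $|f(X,Y)|\le C\eta^{1/\alpha}$. By \eqref{up},
$$\EE_0\int_0^\infty e^{-\lambda s}f(X_s,Y_s)\,ds=\lim_\eta\EE_0\sum_je^{-\lambda S^\eta_j}u(X_{S^\eta_j},Y_{S^\eta_j})=D\;\EE_0\int_0^\infty e^{-\lambda s}\,d\Gamma_s .$$
The constant $D$ does not depend on the solution. So the resolvent measures at $(0,0)$ of two non-sticky solutions are proportional off the diagonal. Both have mass $1/\lambda$ there and no mass on the diagonal, so they are equal. Until it hits $(0,0)$, every two-point motion follows $\QQ$. The resolvents therefore agree at all points.
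\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Solutions exist by Proposition \ref{exist}, so $K^W$ exists. By scaling, its two-point motion satisfies $\EE_0H_t=t^{\alpha/2}\,\EE_0H_1$. We have $\EE_0H_1>0$. Otherwise $K^W_{0,t}(0)$ would be a Dirac mass. Then $K_{0,t}(0)$ would be a Dirac mass for every solution $K$, which contradicts \eqref{rates} for $\nu\ne0$. Since $\alpha<1$, it follows that $\EE_0H_t/\sqrt t\to\infty$ as $t\to0$. So $K^W$ does not satisfy \eqref{rates} for any $\nu$, and by Lemma \ref{prop} it is not sticky.

By Lemma \ref{nonst} and \eqref{wien}, every solution that is not sticky equals $K^W$. By Corollary \ref{uniq}, every sticky solution has the law of some $K^\nu$. The law determines $\nu$ through \eqref{rates}. This proves (i) and (ii). A flow of mappings is sticky and has $\EE_0H_t=0$, so its measure is $0$. The rest of (iii) follows from Proposition \ref{exist} and from the fact that $K^W$ is not sticky.
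\end{proof}

\section{The case $\bar\sigma=0$: Proof of Theorem \ref{centred}}
\subsection{Uniqueness}
On $\bar E_i\times\bar E_j$, put $F(e_i(x),e_j(y))=\log|x\sigma_i-y\sigma_j|=\log|y+xe^{\mathrm i\xi_{ij}}|$. The $dt$ term of \eqref{ito} vanishes, and $\partial_1F(0,e_j(y))=-\bar\sigma\cdot\sigma_j/y=0$. So $F(X,Y)$ is a continuous local martingale on $[0,T)$. It cannot tend to $-\infty$, so $T=\infty$ a.s.

The two-point semigroup of any solution thus equals $\Q_t$ off the diagonal, and the Feller property determines it everywhere. By \eqref{wien}, there is at most one solution, and it is a Wiener solution. By \eqref{tsi}, $\EE_{0,y}\,\tilde d(X_t,Y_t)\ge(N-2)\sqrt{2t/\pi}$ for $y\ne0$. Letting $y\to0$ shows that a solution is not a flow of mappings.

\subsection{Existence}
The tightness argument of Proposition \ref{exist} shows that limits in law of systems are systems. So $\QQ_x$ is weakly continuous at the points $x$ with distinct coordinates.

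\begin{lemma}\label{ext}
For $F\in C_0(G^2)$ and $t>0$, the restriction of $\Q_tF$ to the complement of the diagonal has a limit at every point of the diagonal.
\end{lemma}
\begin{proof}
The map $t\mapsto\Q_tF$ is continuous for the uniform norm, by \eqref{sko}. Two particles on the same ray keep their distance until one of them reaches the vertex. By the Markov property at that time, it suffices to treat the limit at $(0,0)$ from within $\Sigma$.

Let $\tau_r$ be the first time at which $d(X,Y)=r$, and start in $\Sigma\cap\{0<d\le r\}$. By \eqref{tsi}, $\EE L^X_{\tau_r}\le Cr$. So $|X|$ reaches $R$ before $\tau_r$ with probability at most $Cr/R$. Hence $\tau_r$ is finite, and tends to $0$ in probability as $r\to0$, uniformly in the starting point. It follows that $\Q_tF=\EE^\QQ_\cdot[\Q_tF(X_{\tau_r},Y_{\tau_r})]+o(1)$. It remains to show that, for fixed $r$, the laws of $(X_{\tau_r},Y_{\tau_r})$ from two starting points merge in total variation as these points tend to $(0,0)$.

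Fix an open ball $O$ whose closure lies in $\{d<1\}$, inside a quadrant $E_i\times E_j$ with $\sigma_i\ne\pm\sigma_j$. The points from which $O$ is a.s.\ never reached form, together with the diagonal, a closed absorbing set. By Lemma \ref{abs}, this set is the diagonal. By lower semicontinuity and compactness, there are $R>1$ and $c>0$ such that $O$ is reached before $\tau_R$ with probability at least $c$, from every point of $\Sigma\cap\{d=1\}$. By Harnack's inequality for planar Brownian motion, the laws of $(X_{\tau_R},Y_{\tau_R})$ from these points dominate a common nonzero measure. By scaling and the strong Markov property, the total variation distance contracts by a fixed factor from each scale to the next. This proves the lemma.
\end{proof}

Let $k_t(x)$ be the conditional law of $X_t$ given $W$ in the one-particle system started from $x$, and let $f\in C_0(G)$. The map $x\mapsto k_tf(x)$ is weakly continuous in $L^2$. Copies of the one-particle system that are conditionally independent given $W$ form a system, by the usual Yamada--Watanabe argument. So for distinct $x_1,\dots,x_n$,
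\begin{equation}\label{condind}
\EE^\QQ_x\Big[g(W_t)\prod_kf_k(X^k_t)\Big]=\EE\Big[g(W_t)\prod_kk_tf_k(x_k)\Big].
\end{equation}
By weak continuity, $\EE[(k_tf(x))^2]$ is the limit at $(x,x)$ given by Lemma \ref{ext} for $F=f\otimes f$. It is therefore continuous in $x$, and $x\mapsto k_tf(x)$ is strongly continuous in $L^2$.

By \eqref{condind}, the semigroups of the coalescing systems extend by continuity from distinct points to a compatible family of Feller semigroups on $G^n\times\RR^m$. Their Markov processes are limits of systems, hence systems. Lemma \ref{dict} gives a solution of $(E)$, and Theorem \ref{centred} is proved. \qed

\end{document}
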